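\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumw}{\sideset{}{^\flat}\sum}

\begin{document}

\title{On mean values for the Erd\H{o}s--Straus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic formulae are proved for the mean number of solutions of Type I and of Type II to the Erd\H{o}s--Straus equation. The total number of solutions with $n\le N$ is shown to be $\gg N(\log N)^9$ and $\ll N^{4/3+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
This paper is concerned with the average behaviour of the number $f(n)$ of solutions $(x,y,z)\in\NN^3$ to the equation
\begin{equation}\label{ES}
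\frac4n=\frac1x+\frac1y+\frac1z .
\end{equation}
Erd\H{o}s and Straus conjectured that $f(n)>0$ for all $n\ge2$. A solution is of \emph{Type I} if $n$ divides $x$ and is coprime to $yz$, and of \emph{Type II} if $n$ divides $y$ and $z$ and is coprime to $x$. Let $f_{\rm I}(n)$ and $f_{\rm II}(n)$ count these solutions. When $n$ is an odd prime, every solution is of one of the two types after a permutation of $x,y,z$.

Elsholtz and Tao \cite[Theorem 1.1]{ET} proved that the sums of $f_{\rm I}(n)$ and of $f_{\rm II}(n)$ over $n\le N$ both have the order of magnitude $N(\log N)^3$. Our first result replaces these estimates by asymptotic formulae. Put
\begin{equation}\label{const}
\mathfrak c=\prod_p\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big).
\end{equation}

\begin{thm}\label{thm1}
As $N\to\infty$, one has
\[
\sum_{n\le N}f_{\rm I}(n)\sim\frac{5\mathfrak c}{32}N(\log N)^3,\qquad
\sum_{n\le N}f_{\rm II}(n)\sim\frac{\mathfrak c}{16}N(\log N)^3 .
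\]
\end{thm}

Thus the two types occur in the ratio $5:2$. The second formula is elementary. The first depends on the distribution of the divisors of the cubic polynomial $4a^2d+1$, and its proof uses automorphic forms.

For composite $n$ there are many other solutions. Elsholtz and Tao record the lower bound $\sum_{n\le N}f(n)\gg N(\log N)^6$, which Heath-Brown deduced from his work \cite{HB3} on Cayley's cubic surface, and they raise the question of a matching upper bound. We show that no such upper bound holds. The argument applies to any number of unit fractions, so let $f_{m,k}(n)$ be the number of $(x_1,\dots,x_k)\in\NN^k$ with $m/n=1/x_1+\dots+1/x_k$.

\begin{thm}\label{thm2}
For fixed $m\ge1$ and $k\ge3$, and all large $N$, one has
\[
\sum_{n\le N}f_{m,k}(n)\gg N(\log N)^{2^{k+1}-k-4}.
\]
In particular, $\sum_{n\le N}f(n)\gg N(\log N)^9$.
\end{thm}

For general $k$, the exponent $2^{k-1}-1$ was obtained in \cite[Theorem 1.11]{ET} by counting solutions of Type II.

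In the other direction, Browning and Elsholtz \cite{BE} showed that $f(n)\ll n^{2/3+\eps}$. The exponent was reduced to $3/5$ for primes in \cite{ET}, and for all $n$ by Elsholtz and Planitzer \cite{EP}. On average the exponent $1/3$ is admissible, even when all numerators are counted together.

\begin{thm}\label{thm3}
For any $\eps>0$ one has
\[
\sum_{n\le N}\sum_{m=1}^\infty f_{m,3}(n)\ll N^{4/3+\eps}.
\]
\end{thm}

Theorems \ref{thm2} and \ref{thm3} fall short of determining the order of $\sum_{n\le N}f(n)$. We expect the lower bound to be sharp, but cannot prove it. Nor do we obtain an analogue of Theorem \ref{thm1} for sums over primes.

\subsection{The methods}
All three proofs begin by extracting common factors from the denominators, until an equation remains that is linear in some of the new variables. For solutions of Type I, summation over a linear variable leaves a weighted count of the divisors of $4a^2d+1$, with $a\asymp A$ and $d\asymp D$. All pairs of dyadic ranges with $AD\le N$ contribute. We may discard a small proportion of them, but we cannot assume that one of $A$, $D$ exceeds a large power of the other.

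When $D>A^{1+\eps}$, Weil's bound for Kloosterman sums to the modulus $4a^2$ is sufficient. When $A>D^{1+\eps}$, we need the equidistribution of the roots of the congruence $4d\nu^2+1\equiv0$, with strong uniformity in $d$. For a fixed polynomial this subject goes back to Hooley \cite{Ho}. We follow Bykovski\u{\i} \cite{By} and Duke, Friedlander and Iwaniec \cite{DFI} in writing the Weyl sums as values of Poincar\'e series at Heegner points.

The two ranges meet only if exceptional eigenvalues cause no loss near $A=D$. To arrange this, we divide the exceptional factor between the two sides of Cauchy's inequality. This device is taken from Grimmelt and Merikoski \cite{GM1,GM2}, and their study \cite{GM3} of the divisor function along $XY^2+1$ is the work closest to Chapter \ref{divisors}. In our argument one part of the factor is absorbed by an average over the level, and the other by the spacing of the Heegner points.

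Theorems \ref{thm2} and \ref{thm3} are lattice point estimates. For three fractions, the parametrization and the tools are those of Heath-Brown \cite{HB3}. The difference is that only the smallest coordinate of a point on Cayley's cubic is now bounded. This frees the relative sizes of the others, which is a source of additional logarithms in Theorem \ref{thm2} and of the loss in Theorem \ref{thm3}.

\subsection{Further applications}
Let $A_3(n)$ be the number of $m$ for which $m/n$ is a sum of three unit fractions. Croot, Dobbs, Friedlander, Hetzel and Pappalardi \cite{CDFHP} proved that $A_3(n)\ll n^{1/2+\eps}$, and Luca and Pappalardi \cite{LP} estimated the mean of $A_3$ over the primes. From Theorem \ref{thm3} we read off the bound
\[
\sum_{n\le N}A_3(n)\ll N^{4/3+\eps}.
\]

\subsection{Leitfaden}
The parametrizations are collected in Chapter \ref{param}. Chapter \ref{spectral} contains the spectral estimates, which are applied to the divisors of $4a^2d+1$ in Chapter \ref{divisors}. Theorem \ref{thm1} is deduced in Chapter \ref{asymp}. Theorems \ref{thm2} and \ref{thm3} are proved in Chapters \ref{lower} and \ref{upper}, and these depend on Section \ref{general} only.

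We write $(a;b)$ for the greatest common divisor, $\tau$ for the divisor function, $\phi$ for Euler's function, and $e(x)=\exp(2\pi ix)$. Statements involving $\eps$ hold for every $\eps>0$, and implied constants may depend on $\eps$.

\section{Parametrizations}\label{param}

\subsection{The two classical types}
The following descriptions are variants of those in \cite[Section 2]{ET}. We need them as exact bijections, and therefore give the proof.

\begin{lem}\label{types}
{\rm (i)} The solutions $(n,x,y,z)$ of Type I with $y<z$ are in bijection with the tuples $(a,c,d,e,f)\in\NN^5$ satisfying
\begin{equation}\label{typeI}
ef=4a^2d+1,\qquad (c;af)=1,\qquad ce>2a,
\end{equation}
in such a way that $n=4acd-f$. There are $O(N)$ solutions of Type I with $y=z$ and $n\le N$.

{\rm (ii)} The solutions $(n,x,y,z)$ of Type II are in bijection with the tuples $(a,b,d,e)\in\NN^4$ satisfying
\[
(a;b)=(d;e)=1,\qquad e\mid a+b,
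\]
in such a way that $n=4abd-e$.
\end{lem}

\begin{proof}
(i) Write $x=nx'$, $y=ag$, $z=bg$ with $(a;b)=1$. Then \eqref{ES} becomes $(4x'-1)abg=n(a+b)x'$. As $ab$ is coprime to $n(a+b)$, we have $x'=abd$ for some $d$, and $(4abd-1)g=nd(a+b)$. Hence $g=cd$ for some $c$. Since $(n;c)=1$, there is an $e\in\NN$ with
\[
a+b=ce,\qquad ne=4abd-1 .
\]
If $y=z$, then $a=b=1$ and $ce=2$, which leaves $O(N)$ solutions. Otherwise $y<z$ means $ce>2a$. Substituting $b=ce-a$, we find that $f=4acd-n$ satisfies $ef=4a^2d+1$. In particular $(a;e)=1$, so that $(a;b)=(a;c)$, while $(n;c)=(f;c)$. This gives \eqref{typeI}. Conversely, a tuple with \eqref{typeI} yields $ne=4abd-1$ with $b=ce-a$. Hence $n$ is positive and coprime to $abcd$, and $(abdn,acd,bcd)$ is a solution of Type I that leads back to the given tuple.

(ii) Write $y=nag$, $z=nbg$ with $(a;b)=1$, and put $e=4x-n$. Then $eabg=x(a+b)$ and $(e;x)=1$. It follows in turn that $x=abd$, that $g=cd$, and that $ce=a+b$. Given the last equation, the condition $(e;x)=1$ is equivalent to $(d;e)=1$. The steps are reversible, because $e\le a+b\le2ab$ ensures that $n>0$.
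\end{proof}

\subsection{The general descent}\label{general}
Let $k\ge3$ and $I=\{0,\dots,k\}$. A family $(z_S)$ of natural numbers, indexed by the non-empty subsets $S$ of $I$, is \emph{reduced} if $(z_S;z_T)=1$ whenever neither of $S,T$ contains the other. The next lemma is classical; see \cite{El} for its use with unit fractions.

\begin{lem}\label{descent}
The formulae $x_i=\prod_{S\ni i}z_S$ define a bijection from the reduced families to $\NN^{k+1}$. Put $t_i=\prod_{S\not\ni i}z_S$. Then the equation
\begin{equation}\label{recip}
\frac1{x_0}=\frac1{x_1}+\dots+\frac1{x_k}
\end{equation}
is equivalent to $t_0=t_1+\dots+t_k$, and it implies that $z_{\{i\}}=1$ for all $i$.
\end{lem}

\begin{proof}
A family is reduced exactly when, for each prime $p$, the sets $S$ with $p\mid z_S$ form a chain. The exponent of $p$ in $z_S$ must then be the number of $t\ge1$ with $\{i:p^t\mid x_i\}=S$, and this rule defines the inverse map. Multiplying \eqref{recip} by $\prod_Sz_S$ gives the equation for the $t_i$. Finally, $z_{\{i\}}$ divides $t_j$ for all $j\ne i$ and hence divides $t_i$, to which it is coprime.
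\end{proof}

We abbreviate $g=z_I$ and $y_i=z_{I\setminus\{i\}}$ when this lemma is in use.

\section{Some spectral estimates}\label{spectral}

\subsection{The large sieve}
We refer to \cite{Iw} for the spectral theory of $L^2(\Gamma_0(q)\backslash\mathbb H)$, taken with the measure $y^{-2}dx\,dy$. Let $(u_j)$ be an orthonormal basis of Maass cusp forms, with eigenvalues $\frac14+t_j^2$ and expansions
\[
u_j(x+iy)=\sqrt y\sum_{h\ne0}\rho_j(h)K_{it_j}(2\pi|h|y)e(hx).
\]
Put $\theta_j=|{\rm Im}\,t_j|$. By Selberg's theorem, $\theta_j\le\frac14$. We use $\sum_j^{(q)}$ for the sum over the cusp forms together with the corresponding integral over the Eisenstein series, for which $\theta_j=0$. The constant function is not included.

\begin{lem}[Deshouillers and Iwaniec {\cite[Theorems 2 and 6]{DI}}]\label{sieve}
Let $H,Q,T,X\ge1$, and let $|a_h|\le1$. Put $L_j=\sum_{H/2<h\le2H}a_h\rho_j(h)$. Then
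\[
\sideset{}{^{(q)}}\sum_{|t_j|\le T}\frac{|L_j|^2}{\cosh\pi t_j}\ll\Big(T^2+\frac{H^{1+\eps}}q\Big)H,\qquad
\sum_{q\le Q}\ \sideset{}{^{(q)}}\sum_{\theta_j>0}X^{4\theta_j}|L_j|^2\ll(QH)^\eps(Q+HX)H .
\]
\end{lem}

\subsection{Heegner points}
Let $r\in\NN$, let $\Delta$ be a positive multiple of $4$, and put $q=r\Delta$. Then $\Gamma=\Gamma_0(q)$ has no elliptic points. Consider the set
\begin{equation}\label{Z}
\mathcal Z=\Big\{\frac{\nu+i\Delta^{-1/2}}f:\ \nu\in\ZZ,\ f\in\NN,\ r\mid f,\ f\mid\Delta\nu^2+1\Big\}.
\end{equation}
If $ef=\Delta\nu^2+1$, then the point displayed in \eqref{Z} is the root in $\mathbb H$ of the binary form with Gram matrix
\[
M=\begin{pmatrix}\Delta f&-\Delta\nu\\-\Delta\nu&e\end{pmatrix}.
\]
This identifies $\mathcal Z$ with the positive definite symmetric integer matrices of determinant $\Delta$ for which $q\mid M_{11}$ and $\Delta\mid M_{12}$. These conditions are preserved by $M\mapsto\gamma^tM\gamma$ for $\gamma\in\Gamma$. Hence $\mathcal Z$ is $\Gamma$-invariant, and we may define
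\[
U_j=\sum_{z\in\Gamma\backslash\mathcal Z}u_j(z).
\]

We need the following form of Linnik's basic lemma \cite[Proposition 3.4]{ELMV}. Fix a non-degenerate integral ternary quadratic form. Up to its proper integral automorphs, it represents a non-degenerate integral binary form $a_1x^2+a_2xy+a_3y^2$ in $O(l\max|a_i|^\eps)$ ways, where $l^2$ is the largest square dividing $a_1$, $a_2$ and $a_3$.

\begin{lem}\label{heegner}
Let $\ell^2$ be the largest square dividing $\Delta$. For $T,Z\ge1$ one has
\[
\sideset{}{^{(q)}}\sum_{|t_j|\le T}|U_j|^2\ll r^2T^2\Delta^{1/2+\eps},\qquad
\sideset{}{^{(q)}}\sum_{\theta_j>0}Z^{2\theta_j}|U_j|^2\ll r^2(\Delta Z)^\eps(\Delta^{1/2}+\ell Z).
\]
\end{lem}

\begin{proof}
We first count orbits. Modulo $\Delta$, the matrix $M$ is diagonal with entries $0$ and $e$, and $(e;\Delta)=1$. Therefore an element of $SL_2(\ZZ)$ that maps one point of $\mathcal Z$ into $\mathcal Z$ lies in $\Gamma_0(\Delta)$. The index of $\Gamma$ in this group is at most $r^2$. So an $SL_2(\ZZ)$-class of points, or of pairs of points, of $\mathcal Z$ consists of at most $r^2$ orbits under $\Gamma$. The usual bound for class numbers now gives
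\begin{equation}\label{orbits}
|\Gamma\backslash\mathcal Z|\ll r^2\Delta^{1/2+\eps}.
\end{equation}
For $z,z'\in\mathcal Z$ with matrices $M,M'$, the number
\[
t=2\cosh{\rm dist}(z,z')=fe'+f'e-2\Delta\nu\nu'
\]
is an integer, and $\det(xM+yM')=\Delta(x^2+txy+y^2)$. If $z\ne z'$, then $t\ge3$. We apply Linnik's lemma to the discriminant on the lattice of integral binary forms, whose group of proper automorphs contains $PSL_2(\ZZ)$ with finite index. It shows that the pairs with a given $t\ge3$ fall into
\begin{equation}\label{pairs}
O\big(r^2\ell(\Delta t)^\eps\big)
\end{equation}
orbits under $\Gamma$.

For $R>0$, let $\Phi(w)$ be the number of $z\in\mathcal Z$ within distance $R$ of $w$. Then $\langle\Phi,u_j\rangle=h_R(t_j)\overline{U_j}$, where
\[
h_R(\xi)=2\sqrt2\int_{-R}^R(\cosh R-\cosh u)^{1/2}\cos(\xi u)\,du
\]
is the Selberg transform of a disc. Moreover, $\|\Phi\|^2$ is the sum, over the $\Gamma$-orbits of pairs $(z,z')$, of the area common to the discs of radius $R$ about $z$ and $z'$.

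Take $R=1/(4T)$. Then $h_R(t_j)\gg R^2$ for $|t_j|\le T$, and distinct discs are disjoint. The first claim follows from Bessel's inequality and \eqref{orbits}.

Next take $R=\log3Z$, so that $h_R(t_j)\gg Z^{1/2+\theta_j}$ when $\theta_j>0$. If $z''$ is the midpoint of $z$ and $z'$, then
\[
\cosh{\rm dist}(w,z)+\cosh{\rm dist}(w,z')=\sqrt{t+2}\,\cosh{\rm dist}(w,z'').
\]
Hence the common area is $O(Zt^{-1/2})$, and it vanishes unless $t\ll Z^2$. By \eqref{orbits} and \eqref{pairs}, we have $\|\Phi\|^2\ll r^2Z(\Delta Z)^\eps(\Delta^{1/2}+\ell Z)$, and Bessel's inequality gives the second claim.
\end{proof}

\section{The divisors of a cubic polynomial}\label{divisors}

Fix a smooth function $w\ge0$, supported in $[\frac12,2]$, with $\sum_{j\in\ZZ}w(t/2^j)=1$ for all $t>0$. Put $W(t)=w(t)/t$, so that $\int W=\log2$. Fix also a small $\eta>0$, on which implied constants in this chapter may depend, and let $N$ be large. We call the pair $(A,D)$ \emph{regular} if
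\begin{equation}\label{regular}
\min(A,D)\ge N^\eta,\qquad AD\le N^{1-\eta},\qquad\max(A/D,D/A)\ge N^\eta .
\end{equation}
The symbol $\sum^\flat$ denotes a sum over $a,d\in\NN$ with the weight $W(a/A)W(d/D)$. The next lemma is the core of the proof of Theorem \ref{thm1}.

\begin{lem}\label{key}
There is a $\delta=\delta(\eta)>0$ with the following property. If $(A,D)$ is regular, if $r,s\le N^\delta$ are natural numbers, and if $1\le G\le100A\sqrt D$, then
\begin{equation}\label{keyeq}
\sumw_{s\mid a}\ \sum_{g}w\Big(\frac gG\Big)\Big(\one_{rg\mid4a^2d+1}-\frac{\one_{(rg;2a)=1}}{rg}\Big)\ll ADN^{-3\delta}.
\end{equation}
\end{lem}

The proof occupies the next three sections. In it, $U\preccurlyeq V$ means that $U\ll N^{O(\delta)}V$ with an absolute constant in the exponent. We shall show that the left hand side of \eqref{keyeq} is $\preccurlyeq ADN^{-\eta/4}$, which suffices when $\delta$ is small enough.

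If $G\le\sqrt D$, we sum over $d$ first. The congruence determines one class modulo $rg$ when $(rg;2a)=1$, and none otherwise. The left hand side of \eqref{keyeq} is then $O(AG)$, which is acceptable. From now on we assume that $G>\sqrt D$.

\subsection{Kloosterman sums}
Suppose that $D\ge AN^\eta$. Fix $a$ with $(r;2a)=1$, as the other values contribute nothing, and put $c=4a^2$. Writing $4a^2d+1=rge$, we must count the pairs $(g,e)$ with $rge\equiv1\bmod c$, weighted by
\[
V(g,e)=w\Big(\frac gG\Big)W\Big(\frac{rge-1}{cD}\Big).
\]
This is a smooth weight on $g\asymp G$, $e\asymp E$, where $E=A^2D/(rG)$. By Poisson summation the count equals
\[
\frac1{c^2}\sum_{m,n\in\ZZ}\widehat V\Big(\frac mc,\frac nc\Big)S(m,\bar rn;c),
\]
and $\widehat V(\xi,\xi')\ll GE(1+|\xi|G)^{-2}(1+|\xi'|E)^{-2}$. The term $m=n=0$ is $(\log2)^2D\phi(c)/(rc)$. For the other terms we use $|S(m,0;c)|\le(m;c)$ and Weil's bound $|S(m,n;c)|\le\tau(c)(m;n;c)^{1/2}c^{1/2}$. They contribute
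\[
\ll c^\eps\Big(c^{1/2}+\frac{G+E}c\Big)\preccurlyeq A+\sqrt D .
\]
On the other hand, M\"obius inversion gives
\[
\sum_dW\Big(\frac dD\Big)\sum_{(g;c)=1}\frac{w(g/G)}{rg}=(\log2)^2\frac{D\phi(c)}{rc}+O\Big(1+\frac{\tau(c)D}G\Big).
\]
After summation over $a$, the left hand side of \eqref{keyeq} is $\preccurlyeq A^2+A\sqrt D\ll ADN^{-\eta/2}$.

\subsection{The zero frequency}
By \eqref{regular}, it remains to treat the case $A\ge DN^\eta$. Put $f=rg$, $F=rG$ and $\Delta=4s^2d$, and define
\[
\mathcal S_\Delta(h;f)=\sum_{\substack{\nu\bmod f\\ \Delta\nu^2+1\equiv0\bmod f}}e\Big(\frac{h\nu}f\Big).
\]
Poisson summation in $a/s$ gives
\begin{equation}\label{poisson}
\sum_{s\mid a}W\Big(\frac aA\Big)\one_{f\mid4a^2d+1}=\frac A{sf}\sum_{h\in\ZZ}\widehat W\Big(\frac{hA}{sf}\Big)\mathcal S_\Delta(h;f).
\end{equation}
This is to be summed against $W(d/D)w(f/F)$, over all $d$ and all multiples $f$ of $r$.

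We begin with $h=0$. Here
\[
\mathcal S_\Delta(0;f)=\one_{(f;2sd)=1}\sum_{tu=f}\mu^2(t)\Big(\frac{-d}t\Big).
\]
The terms with $t=1$ contribute
\[
(\log2)^2\frac{AD}s\sum_{\substack{r\mid f\\(f;2s)=1}}w\Big(\frac fF\Big)\frac{\phi(f)}{f^2}+O(AN^\eps).
\]
The subtracted term in \eqref{keyeq} has the same main term, with error $O((A+D)N^\eps)$.

Now consider the odd square-free $t>1$ with $T\le t<2T$. There are $O(F/T)$ values of $u$. If $T\le\sqrt D$, then the sum of $W(d/D)(\frac{-d}t)$ over $d$ coprime to $u$ is $O(\tau(u)t)$, because the character is non-principal. The total contribution is then $\preccurlyeq AT\le A\sqrt D$. If $T>\sqrt D$, we fix $u$ and use Heath-Brown's estimate \cite[Corollary 4]{HB2}, which states that
\[
\sum_{\substack{t\le2T\\2\nmid t}}\sum_{d\le2D}\alpha_t\beta_d\Big(\frac dt\Big)\ll(TD)^\eps\big(T\sqrt D+D\sqrt T\big)
\]
for bounded coefficients. The contribution is now $\preccurlyeq A(\sqrt D+DT^{-1/2})\ll AD^{3/4}$. All these errors are acceptable.

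\subsection{The non-zero frequencies}
The terms with $-h$ and $h$ in \eqref{poisson} are conjugate, and those with $|h|>N^\delta sF/A$ are negligible. After a smooth dyadic subdivision, it suffices to estimate
\[
\Sigma=\sum_dW\Big(\frac dD\Big)\sum_{h\ge1}\sum_{r\mid f}\Omega(h,f)\mathcal S_\Delta(h;f),\qquad
\Omega(h,f)=\frac A{sf}\widehat W\Big(\frac{hA}{sf}\Big)w\Big(\frac fF\Big)w\Big(\frac hH\Big),
\]
where
\begin{equation}\label{Hrange}
1\le H\le2N^\delta sF/A\preccurlyeq\sqrt D .
\end{equation}
Note that $(h\partial_h)^i(f\partial_f)^j\Omega\ll_{i,j}A/F$.

Fix $d$, and let $q=r\Delta$, $\Gamma$ and $\mathcal Z$ be as in Chapter \ref{spectral}. The pairs $(f,\nu\bmod f)$ correspond to the orbits of the stabilizer $\Gamma_\infty$ on $\mathcal Z$. The sum over $h$ and $f$ therefore equals $\sum_{z\in\Gamma\backslash\mathcal Z}P(z)$, where
\[
P(z)=\sum_{h\ge1}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Omega\Big(h,\frac1{\sqrt\Delta\,{\rm Im}\,\gamma z}\Big)e(h\,{\rm Re}\,\gamma z).
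\]
This function is smooth, compactly supported modulo $\Gamma$, and orthogonal to the constants. We expand it spectrally and unfold the inner products to obtain
\begin{equation}\label{expansion}
\sum_{z\in\Gamma\backslash\mathcal Z}P(z)=\sideset{}{^{(q)}}\sum_jU_j\sum_h\overline{\rho_j(h)}J(h,t_j),
\end{equation}
in which
\[
J(h,t)=\int_0^\infty\Omega\Big(h,\frac1{\sqrt\Delta\,y}\Big)\sqrt yK_{it}(2\pi hy)\frac{dy}{y^2}.
\]

Let $t$ be real, or imaginary with $|t|\le\frac14$, and put $\theta=|{\rm Im}\,t|$. On the support of the integrand we have $y\asymp(F\sqrt\Delta)^{-1}$, and $hy\ll1$ by \eqref{Hrange}. The Mellin--Barnes integral for $K_{it}$, taken on the line with real part $\theta+\delta$, and Stirling's formula show that
\[
K_{it}(u)\ll(1+|t|)(\cosh\pi t)^{-1/2}u^{-\theta-\delta}.
\]
The function $\sqrt yK_{it}(2\pi hy)$ is an eigenfunction of $-y^2\partial_y^2+4\pi^2h^2y^2$ with eigenvalue $\frac14+t^2$. This operator is symmetric for $y^{-2}dy$ and preserves the bounds for $\Omega$. Partial integration therefore saves any power of $1+|t|$. Also, $h\partial_h$ and $y\partial_y$ have the same effect on $K_{it}(2\pi hy)$. It follows that for $0\le i\le2$ one has
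\begin{equation}\label{Jbound}
(h\partial_h)^iJ(h,t)\preccurlyeq\frac AF(F\sqrt D)^{1/2}\Big(\frac{F\sqrt D}H\Big)^\theta\frac{(1+|t|)^{-4}}{(\cosh\pi t)^{1/2}}.
\end{equation}
By Mellin inversion, $J(h,t)=\int\widetilde J(\xi,t)h^{-i\xi}d\xi$, where $(1+\xi^2)\widetilde J(\xi,t)$ also satisfies the bound \eqref{Jbound}. This separates $h$ from $d$ and $t_j$.

We now divide up the exceptional factor. By \eqref{Hrange}, we have $FH/D^2\preccurlyeq A/D$. Since $A\ge D$ and $\theta\le\frac14$,
\[
\Big(\frac{F\sqrt D}H\Big)^\theta=\Big(\frac DH\Big)^{2\theta}D^{\theta/2}\Big(\frac{FH}{D^2}\Big)^\theta\preccurlyeq\Big(\frac DH\Big)^{2\theta}D^{\theta/2}\Big(\frac AD\Big)^{1/4}.
\]
We insert this into \eqref{expansion}, sum over $d$, and apply Cauchy's inequality. This yields
\begin{equation}\label{cauchy}
\Sigma\preccurlyeq\frac AF(F\sqrt D)^{1/2}\Big(\frac AD\Big)^{1/4}\sup_\xi\big(\Sigma_1(\xi)\Sigma_2\big)^{1/2},
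\end{equation}
where, with $L_j$ formed from the coefficients $a_h=h^{i\xi}$,
\[
\Sigma_1(\xi)=\sum_{D/2\le d\le2D}\ \sideset{}{^{(q)}}\sum_j\frac{(D/H)^{4\theta_j}|L_j|^2}{(1+|t_j|)^4\cosh\pi t_j},\qquad
\Sigma_2=\sum_{D/2\le d\le2D}\ \sideset{}{^{(q)}}\sum_j\frac{D^{\theta_j}|U_j|^2}{(1+|t_j|)^4}.
\]
The levels $q=4rs^2d$ are distinct and $\preccurlyeq D$, and $H\le D$ when $\delta$ is small. Lemma \ref{sieve} with $X=D/H$ gives $\Sigma_1(\xi)\preccurlyeq DH$. The number $\ell$ attached to $\Delta=4s^2d$ in Lemma \ref{heegner} has mean $O(s\log D)$ over $d$. That lemma with $Z=\sqrt D$ therefore gives $\Sigma_2\preccurlyeq D^{3/2}$. By \eqref{cauchy} and \eqref{Hrange},
\[
\Sigma\preccurlyeq A\Big(\frac HF\Big)^{1/2}D^{3/2}\Big(\frac AD\Big)^{1/4}\preccurlyeq AD\Big(\frac DA\Big)^{1/4}\le ADN^{-\eta/4}.
\]
Lemma \ref{key} is now proved.

\subsection{A weighted divisor sum}
For $Y\ge1$ define
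\[
\Psi(Y)=\sumw\ \sum_{\substack{f\mid4a^2d+1\\f\le Y}}\frac{\phi(af)}{af}.
\]

\begin{lem}\label{Psi}
Uniformly for regular $(A,D)$ and $Y\ge1$, one has
\[
\Psi(Y)=\tfrac34\mathfrak c(\log2)^2AD\log\min(Y,A^2D)+O(AD).
\]
\end{lem}

\begin{proof}
We may assume that $Y\ll A^2D$. Put
\[
\mathcal D_{r,s}(y)=\sumw_{s\mid a}\ \sum_{g\le y}\one_{rg\mid4a^2d+1},\qquad
\mathcal M_{r,s}=\sumw_{s\mid a}\frac{\one_{(r;2a)=1}}r\,\frac{\phi(2a)}{2a}.
\]
Since $(a;f)=1$ in $\Psi(Y)$, M\"obius inversion gives
\begin{equation}\label{mobius}
\Psi(Y)=\sum_{r,s}\frac{\mu(r)\mu(s)}{rs}\mathcal D_{r,s}(Y/r).
\end{equation}
By the divisor bound, the terms with $\max(r,s)>N^\delta$ contribute $O(ADN^{\eps-\delta})$.

Let $r,s\le N^\delta$. For $y\ge\frac14$ one has
\[
\sum_{\substack{g\le y\\(g;2a)=1}}\frac1g=\frac{\phi(2a)}{2a}\log y+O\Big(\sum_{l\mid2a}l^{-1/2}\Big),
\]
and the error has mean $O(\tau(s))$ over the multiples $a$ of $s$. The indicator of $g\le y$ lies between the sums of $w(g/G)$ over the powers of two with $1\le G\le y/2$ and with $1\le G\le2y$. Hence Lemma \ref{key} implies that
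\begin{equation}\label{small}
\mathcal D_{r,s}(y)=\mathcal M_{r,s}\log^+y+O\Big(\frac{\tau(s)AD}{rs}\Big)\qquad(0<y\le50A\sqrt D),
\end{equation}
where $\log^+y=\max(0,\log y)$.

Put $K_0=A^2D/r$. The number $K=(4a^2d+1)/r$ lies in $[K_0/2,33K_0]$. If $K$ is an integer and $y\ge\sqrt{K_0}$, its divisors in $(\sqrt{K_0},y]$ are complementary to those in $[K/y,K/\sqrt{K_0})$, and the latter are counted by \eqref{small}. So for every $y>0$, formula \eqref{small} holds with $\log^+\min(y,K_0)$ in place of $\log^+y$. At $y=Y/r$, this logarithm is $\log\min(Y,A^2D)+O(\log2r)$.

We insert this into \eqref{mobius}. As $\mathcal M_{r,s}\ll AD/(rs)$, the errors sum to $O(AD)$, and the sum over $r,s$ may be completed. The coefficient of the logarithm is then
\[
\sum_{r,s}\frac{\mu(r)\mu(s)}{rs}\mathcal M_{r,s}=\sumw\ \frac{\phi(a)}a\,\frac{\phi(2a)}{2a}\prod_{p\nmid2a}\Big(1-\frac1{p^2}\Big).
\]
The summand is a constant multiple of a multiplicative function of $a$ that equals $1+O(1/p)$ on the powers of $p$. The usual convolution argument evaluates its mean with a power saving. The factor of the mean at an odd prime is
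\[
\Big(1-\frac1p\Big)\Big(1-\frac1{p^2}\Big)+\frac1p\Big(1-\frac1p\Big)^2=\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big).
\]
At $p=2$ the factor is $\frac38$, whereas the factor in \eqref{const} is $\frac12$. The mean is therefore $\frac34\mathfrak c$, and the lemma follows.
\end{proof}

\section{The asymptotic formulae}\label{asymp}

\subsection{Solutions of Type I}
By Lemma \ref{types}(i), the sum of $f_{\rm I}(n)$ over $n\le N$ is $2\mathcal N+O(N)$, where $\mathcal N$ counts the tuples \eqref{typeI} with $4acd-f\le N$. From $ce>2a$ we find that $f\le\frac52acd$. Hence $acd\le N$ and $f\le2N$.

Given $a$, $d$ and a divisor $f\le2N$ of $4a^2d+1$, the variable $c$ runs over the integers coprime to $af$ with
\[
\frac{2af}{4a^2d+1}<c\le\frac{N+f}{4ad}.
\]
Their number is at most $N/(ad)$, and it equals
\begin{equation}\label{ccount}
\frac{\phi(af)}{af}\cdot\frac{N+O(f)}{4ad}+O(N^\eps).
\end{equation}

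We insert the partition of unity $w(a/A)w(d/D)$, where $A,D\ge1$ are powers of two with $AD\le4N$. There are $O(\eta(\log N)^2)$ pairs that are not regular. For these we use the bound of Elsholtz and Tao \cite[Proposition 1.4]{ET},
\[
\sum_{a\le A}\sum_{d\le D}\tau(4a^2d+1)\ll AD\log(A+D)\qquad(A,D>1).
\]
It shows that they contribute $O(\eta N(\log N)^3)$ in total, with an absolute implied constant.

For a regular pair we use \eqref{ccount}. Lemma \ref{Psi} gives $\Psi(1)\ll AD$ and $\Psi(2Y)-\Psi(Y)\ll AD$, so the term $O(f)$ contributes $O(N)$. The term $O(N^\eps)$ does likewise, because $AD\le N^{1-\eta}$. The contribution of the pair to $\mathcal N$ is therefore
\[
\frac N{4AD}\Psi(2N)+O_\eta(N)=\frac{3\mathfrak c}{16}(\log2)^2N\log\min(N,A^2D)+O_\eta(N).
\]
The sum over $A=N^\alpha$, $D=N^\beta$ is a Riemann sum for
\[
\iint_{\substack{\alpha,\beta\ge0\\\alpha+\beta\le1}}\min(1,2\alpha+\beta)\,d\alpha\,d\beta=\frac12-\frac1{12}=\frac5{12}.
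\]
Hence $2\mathcal N=(\frac5{32}\mathfrak c+O(\eta))N(\log N)^3+O_\eta(N(\log N)^2)$. Since $\eta$ is arbitrary, the first formula in Theorem \ref{thm1} follows.

\subsection{Solutions of Type II}
We apply Lemma \ref{types}(ii). As $e\le2ab$, we have $n\ge2abd$. Given $a,b,e$, the number of admissible $d$ is thus at most $N/(ab)$, and it equals $N\phi(e)/(4abe)+O(\tau(e))$. Put $T=N/\log N$. We use the asymptotic count for $ab\le T$, and the upper bound for $T<ab\le N$. Summing first over the larger of $a$ and $b$, one finds that
\[
\sum_{ab\le X}\tau(a+b)\ll X(\log X)^2,\qquad\sum_{ab\le X}\sum_{e\mid a+b}\tau(e)\ll X(\log X)^3 .
\]
With $h(m)=\sum_{e\mid m}\phi(e)/e$, it follows that
\begin{equation}\label{II}
\sum_{n\le N}f_{\rm II}(n)=\frac N2\sum_{a\le\sqrt T}\frac1a\sum_{\substack{a<b\le T/a\\(a;b)=1}}\frac{h(a+b)}b+O\big(N(\log N)^2\log\log N\big).
\end{equation}

The Dirichlet series of $h$ is $\zeta(s)^2/\zeta(s+1)$. The restriction of $h$ to the integers coprime to $a$ is therefore a convolution $\tau*v_a$, where
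\[
\sum_l\frac{v_a(l)}l=C_a:=\frac1{\zeta(2)}\prod_{p\mid a}\frac{p-1}{p+1},\qquad
\sum_l\frac{|v_a(l)|}{\sqrt l}\ll E_a:=\prod_{p\mid a}(1+p^{-1/2})^2 .
\]
Consequently, the sum of $h(m)$ over $m\le x$ with $(m;a)=1$ is $C_ax\log x+O(E_ax)$. By partial summation, the inner sum in \eqref{II} equals
\[
\tfrac12C_a\big(\log^2(T/a)-\log^2a\big)+O(E_a\log T).
\]
The function $E_a$ has bounded mean, and the mean of $C_a$ is
\[
\prod_p\Big(1-\frac1{p^2}\Big)\Big(1-\frac2{p(p+1)}\Big)=\mathfrak c .
\]
Hence \eqref{II} is asymptotic to
\[
\frac{\mathfrak c}4N(\log N)^3\int_0^{1/2}(1-2\alpha)\,d\alpha=\frac{\mathfrak c}{16}N(\log N)^3 .
\]
This establishes Theorem \ref{thm1}.

\section{The lower bound}\label{lower}

Since $f_{m,k}(mn)=f_{1,k}(n)$, it is enough to prove Theorem \ref{thm2} for $m=1$. Thus we count solutions of \eqref{recip} with $x_0\le N$. Implied constants may depend on $k$, and $\eta>0$ is now fixed and sufficiently small in terms of $k$.

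Let $\mathcal S$ be the collection of sets $S\subset I$ with $2\le|S|\le k-1$, so that $|\mathcal S|=2^{k+1}-2k-4$. Choose numbers $z_S$ for $S\in\mathcal S$ whose product $Z$ is square-free, is at most $N^\eta$, and has no prime factor up to $2k+2$. Let $A_i$ be the product of those $z_S$ with $S\in\mathcal S$ and $i\notin S$. The equation in Lemma \ref{descent} becomes
\begin{equation}\label{linear}
A_0y_0=A_1y_1+\dots+A_ky_k,
\end{equation}
and $x_0=gy_1\cdots y_kZ/A_0$.

Call a solution $\mathbf y$ of \eqref{linear} \emph{bad at $p$} if $p$ divides two of its coordinates, or if $p$ divides $z_S$ and $y_i$ for some $i\in S\in\mathcal S$. If $\mathbf y$ is bad at no prime, then the resulting family is reduced, whatever the value of $g$.

\begin{lem}\label{lattice}
Let $N^{1/(4k)}\le Y_i\le N$ for $1\le i\le k$, and put $\Pi=Y_1\cdots Y_k$. For large $N$, the number of solutions of \eqref{linear} with $Y_i<y_i\le2Y_i$ for $1\le i\le k$ that are bad at no prime is
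\[
\gg\frac\Pi{A_0}\prod_{p\mid Z}\Big(1-\frac{k+1}p\Big).
\]
\end{lem}

\begin{proof}
The $A_i$ have no common factor. So the integer solutions of \eqref{linear} reduce modulo $p$ onto a hyperplane in $\mathbb F_p^{k+1}$. Let $\beta(p)$ be the proportion of bad vectors in this hyperplane.

If $p\nmid Z$, any two coordinates are independent on the hyperplane, and the vector with $y_1=\dots=y_k=1$ is not bad. Hence $\beta(p)\ll p^{-2}$ and $\beta(p)<1$. If $p\mid z_S$, the equation has $|S|\ge2$ non-zero coefficients modulo $p$. Then no coordinate vanishes identically, and $\beta(p)\le(k+1)/p$. It follows that
\[
\sigma:=\prod_p(1-\beta(p))\gg\prod_{p\mid Z}\Big(1-\frac{k+1}p\Big)\gg N^{-\eps}.
\]

We use inclusion and exclusion over square-free $q$, extending $\beta$ multiplicatively. The solutions that are bad at all $p\mid q$ correspond to vectors $(y_1,\dots,y_k)$ in a union of classes modulo $A_0q$, of density $\beta(q)/A_0$. Put $Q=N^{(3k^2+1)\eta}$. For $q\le Q$, their number in the box is
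\[
\frac{\beta(q)\Pi}{A_0}+O\big(\Pi ZQN^{-1/(4k)}\big).
\]
Since $\sum_{q>Q}\mu^2(q)\beta(q)\ll N^\eps Z/Q$, the terms $q\le Q$ contribute $\sigma\Pi/A_0+O(\Pi N^{-2\eta})$.

If $\mathbf y$ is bad at all primes dividing some $q>Q$, then $q/(q;Z)$ divides $\prod_{i<j}(y_i;y_j)$. Hence $l=(y_i;y_j)$ exceeds $N^{3\eta}$ for some $i<j$. For given $l$ there are $O(Y_j/l)$ values of $y_j$. If $i\ge1$, there are also $O(Y_i/l)$ values of $y_i$. If $i=0$, choose $h\notin\{0,j\}$. Once the other variables among $y_1,\dots,y_k$ are fixed, \eqref{linear} confines $y_h$ to one class modulo $l/(l;A_h)$. In all, the number of such $\mathbf y$ is
\[
\ll\Pi\sum_{N^{3\eta}<l\le2N}\frac1l\Big(\frac Zl+N^{-1/(4k)}\Big)\ll\Pi N^{-2\eta},
\]
and each occurs for $O(N^\eps)$ values of $q$. The required count is therefore $\sigma\Pi/A_0+O(\Pi N^{\eps-2\eta})$. As $A_0\le N^\eta$, the main term dominates.
\end{proof}

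Let $g\le N^\eta$, let $Y_2,\dots,Y_k$ be powers of two in $[N^{1/(4k)},N^{1/(2k)}]$, and put
\[
Y_1=\frac{NA_0}{2^kgZY_2\cdots Y_k}.
\]
Then Lemma \ref{lattice} applies, and all the solutions it provides have $x_0\le N$. By Lemma \ref{descent}, different choices give different solutions of \eqref{recip}. A given $Z$ with $\omega(Z)$ prime factors arises from $|\mathcal S|^{\omega(Z)}$ choices of the $z_S$. Summing over all admissible $Z$, we conclude that
\[
\sum_{n\le N}f_{1,k}(n)\gg N(\log N)^{k-1}\sum_{g\le N^\eta}\frac1g\sum_Z\frac1Z\prod_{p\mid Z}|\mathcal S|\Big(1-\frac{k+1}p\Big).
\]
The sum over $Z$ is the logarithmic sum of a non-negative multiplicative function with values $|\mathcal S|+O(1/p)$ at the primes, and so is $\gg(\log N)^{|\mathcal S|}$. Since $k+|\mathcal S|=2^{k+1}-k-4$, Theorem \ref{thm2} follows.

\section{The upper bound}\label{upper}

We use the following estimate of Heath-Brown \cite[Lemma 3]{HB1}.

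\begin{lem}\label{plane}
Let $\mathbf c\in\ZZ^3$ be primitive, and let $U_1,U_2,U_3>0$. The number of primitive $\mathbf u\in\ZZ^3$ with $\mathbf c\cdot\mathbf u=0$ and $|u_i|\le U_i$ is
\[
\ll1+\frac{U_1U_2U_3}{\max_i|c_i|U_i}.
\]
\end{lem}

Take $k=3$ in \eqref{recip}, and suppose that $x_1\le x_2\le x_3$. Then $x_1\le3x_0$, $x_2\le2x_0x_1$ and $x_3\le x_0x_1x_2$, so all variables are bounded by a fixed power of $2x_0$. A representation $m/n=1/x+1/y+1/z$ gives the solution $(n,mx,my,mz)$ of \eqref{recip}, and each solution arises from $O(n^\eps)$ values of $m$. For Theorem \ref{thm3} it therefore suffices to show that \eqref{recip} has $O(N^{4/3+\eps})$ solutions with $x_0\le N$ and $x_1\le x_2\le x_3$. As $\sum_gg^{-4/3}$ converges, we may also assume that $g=1$ in Lemma \ref{descent}.

Write $z_{ij}=z_{\{i,j\}}$, and let $\{i,j,l\}=\{1,2,3\}$. Then
\[
x_0=y_1y_2y_3z_{01}z_{02}z_{03},\qquad t_0=y_0z_{12}z_{13}z_{23},\qquad t_i=y_iz_{0j}z_{0l}z_{jl}.
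\]
In the equation $t_0-t_i=t_j+t_l$, the left hand side is divisible by $z_{jl}$ and the right hand side by $z_{0i}$. These numbers are coprime, so both sides equal $z_{0i}z_{jl}v_i$ for some $v_i\in\NN$. Thus
\begin{align}
y_0z_{ij}z_{il}-y_iz_{0j}z_{0l}&=z_{0i}v_i,\label{E1}\\
y_jz_{0l}z_{il}+y_lz_{0j}z_{ij}&=z_{jl}v_i.\label{E2}
\end{align}
Moreover, the identity $(t_0-t_i)(t_0-t_j)=t_0t_l+t_it_j$ reduces to
\begin{equation}\label{E3}
v_iv_j=y_0y_lz_{ij}^2+y_iy_jz_{0l}^2 .
\end{equation}

We restrict the ten variables to dyadic intervals, whose lower end points are denoted by the corresponding capital letters. There are $O((\log N)^{10})$ such boxes. Let $\mathcal N>0$ be the number of solutions in one of them. The inequalities $x_0\le N$ and $t_0\le3t_1$ imply that
\begin{equation}\label{sizes}
Y_1Y_2Y_3Z_{01}Z_{02}Z_{03}\le N,\qquad Y_0Z_{12}Z_{13}\ll Y_1Z_{02}Z_{03}.
\end{equation}

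First fix $y_2,y_3,z_{02},z_{03},z_{12},z_{13}$. By \eqref{E2} with $i=1$, there are $O(N^\eps)$ choices for $z_{23}$ and $v_1$. Then \eqref{E1} is a linear equation for the primitive vector $(y_0,y_1,z_{01})$, and its coefficients $z_{12}z_{13}$ and $z_{02}z_{03}$ are coprime. By Lemma \ref{plane}, it has $O(1+Y_1Z_{01}/(Z_{12}Z_{13}))$ solutions. In view of \eqref{sizes},
\begin{equation}\label{first}
\mathcal N\ll N^\eps(C_1+N),\qquad C_1=Y_2Y_3Z_{02}Z_{03}Z_{12}Z_{13}.
\end{equation}

Next let $\{j,l\}=\{2,3\}$, and fix $y_0,\dots,y_3$, $z_{1j}$ and $z_{0l}$. By \eqref{E3}, there are $O(N^\eps)$ choices for $v_1$. Now \eqref{E1} with $i=1$ is a linear equation for the primitive vector $(z_{1l},z_{0j},z_{01})$. Its coefficients $y_0z_{1j}$ and $y_1z_{0l}$ are coprime because the family is reduced. By Lemma \ref{plane}, there are $O(1+Z_{01}Z_{0j}/(Y_0Z_{1j}))$ solutions, and \eqref{E2} then determines $z_{23}$. Hence
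\begin{equation}\label{second}
\mathcal N\ll N^\eps(C_j+N),\qquad C_j=Y_0Y_1Y_2Y_3Z_{1j}Z_{0l}\qquad(j=2,3).
\end{equation}

Finally, by \eqref{sizes},
\[
C_1C_2C_3=(Y_2Y_3)^3(Y_0Z_{12}Z_{13})^2(Y_1Z_{02}Z_{03})^2\ll(Y_1Y_2Y_3Z_{02}Z_{03})^4\le N^4 .
\]
One of $C_1,C_2,C_3$ is therefore $O(N^{4/3})$. By \eqref{first} and \eqref{second}, we have $\mathcal N\ll N^{4/3+\eps}$, and summation over the boxes proves Theorem \ref{thm3}.

\end{document}
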